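\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aa}{\mathrm{Area}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Sig}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dist}{\mathbf{d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Non-obtuse triangles and tessellations]{Non-obtuse triangles and Nguyen's tessellation of the hyperbolic plane}
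\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen proved that the embedded triangles of any half-translation surface with marked points determine a tessellation of the hyperbolic plane, unchanged by coverings, whose tiles are finite-sided and have area at most $\pi$. We give a short proof by plane Euclidean geometry. It starts from the observation that, in the Klein model, the ideal triangle spanned by the slopes of a flat triangle is similar to that flat triangle. The same observation gives a short proof of Nguyen's results on the underlying graph (connectedness, infinite diameter, hyperbolicity, and the criterion for being a Veech surface), using neither the curve complex nor the topological Veech dichotomy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat triangles and the associated tessellation}
A {\em half-translation surface with marked points} $(M,\Sig)$ is a compact connected Riemann surface, with a non-zero meromorphic quadratic differential $q$ whose poles are simple, and a non-empty finite set $\Sig$ containing the zeros and poles of $q$. Away from $\Sig$ it has flat charts in which $q=dz^2$, and these differ by maps $z\mapsto\pm z+c$. A {\em saddle connection} is a straight segment that meets $\Sig$ exactly at its endpoints. It has a {\em period} $\pm(x+\imath y)$ and a {\em slope} $x/y$. We regard the slope as a point of the boundary $\R\cup\{\infty\}$ of the upper half plane $\Hh$.

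\begin{Definition}\label{def:tri}
Let $\T$ be a closed plane triangle, and let $\T^*$ be $\T$ minus its vertices. An {\em immersed triangle} is a continuous map $\varphi:\T\to M$ such that $\varphi^{-1}(\Sig)$ is the set of vertices, and $\varphi^*q=dz^2$ on $\T^*$. It is an {\em embedded triangle} if $\varphi$ is moreover an embedding on $\T^*$.
\end{Definition}

The slopes of the three sides of an embedded triangle $\T$ span an ideal triangle $\Delta_\T$ of $\Hh$. We write $\Ic$ for the set of these ideal triangles, $\Lc$ for the set of their sides, and $\Cc$ for the set of their vertices. A {\em tessellation} is a covering of $\Hh$ by convex polygons of finite area, called tiles, any two of which are disjoint or meet in a common vertex or a common side. Ideal vertices are allowed. Our main purpose is to give a simple proof of the following theorem.

\begin{Theorem}[Nguyen {\cite[Th.~1.3]{Ng}}]\label{thm:tess}
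Let $(M,\Sig)$ be any half-translation surface with marked points. The closures of the components of $\Hh\setminus\bigcup_{\gamma\in\Lc}\gamma$ form a tessellation $\Pi(M,\Sig)$. Every tile is finite-sided and has area at most $\pi$. If $(M',\Sig')\to(M,\Sig)$ is a half-translation covering, then $\Pi(M',\Sig')=\Pi(M,\Sig)$.
\end{Theorem}

The only earlier proof we know of is the one in \cite{Ng}, which has three steps. To show that $\Ic$ covers $\Hh$, it follows separatrices to a shortest saddle connection, with a slope estimate in one case and a cylinder construction in the other. To show that $\Lc$ is locally finite, it argues by contradiction on sequences of periods, again in two cases. To show that tiles are finite-sided, it splits an ideal triangle along horoballs and treats compact and non-compact truncations separately.

We keep this outline, but work in the Klein disc, where {\em $\Delta_\T$ is a Euclidean triangle similar to $\T$}. The first step then amounts to finding a triangle with no obtuse angle, which takes one flip. The second is the formula $\frac12|a||b|\sin\alpha$ for the area of a triangle. The third is the fact that a half plane containing the vertices of a polygon contains the polygon.

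\begin{Remark}
Besides the outline, we take two things from \cite{Ng}: the argument of Section~\ref{sec:cover}, which we write out in full, and the idea of cutting off those ideal vertices that a tile does not reach. Flipping an edge to decrease a functional is a classical device in the theory of Delaunay triangulations (see e.g.\ \cite{ILTC,BS}).
\end{Remark}

\subsection{The underlying graph and the Veech group}
Let $\GG$ be the graph with vertex set $\Cc\sqcup\Ic$ in which every $\Delta\in\Ic$ is joined to its three vertices by edges of length $1/2$. Let $\G\subset\PSL(2,\R)$ be the {\em Veech group}, the discrete group formed by the derivatives of the orientation preserving affine automorphisms of $(M,\Sig)$. It acts on $\GG$. One calls $(M,\Sig)$ a {\em Veech surface} when $\G$ is a lattice. Our approach also yields Theorems~1.7 and~1.9 of \cite{Ng}, in the following form.

\begin{Theorem}\label{thm:graph}
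For every $(M,\Sig)$, the graph $\GG$ is connected, Gromov hyperbolic and of infinite diameter, and $\G$ permutes its edges freely. The following are equivalent: $(M,\Sig)$ is a Veech surface; $\Ic/\G$ is finite; $\GG/\G$ is finite. Furthermore $\Aa(\Hh/\G)\leq\pi\cdot\#(\Ic/\G)$.
\end{Theorem}

In \cite{Ng} the statements about $\GG$ assume the topological Veech dichotomy. Their proofs use Klarreich's description of the boundary of the curve complex, Smillie's theorem on wide cylinders, and the hyperbolicity criterion of Masur--Schleimer. Later work treats the closely related saddle connection graph of an arbitrary surface. Pan \cite{Pan} obtained its hyperbolicity from that of the arc graph through a result of Minsky--Taylor \cite{MT}, and its infinite diameter from the existence of uniquely ergodic directions. Disarlo--Pan--Randecker--Tang \cite{DPRT} proved, by generalizing unicorn paths, that it is quasi-isometric to a tree and to a graph of slopes. Thus what is new in Theorem~\ref{thm:graph} is its proof. For the criterion on $\Ic/\G$, compare also \cite{SW}.

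\begin{Remark}
The plan of deriving a bottleneck property from the way slopes are linked on the circle comes from \cite{DPRT}. We replace the path constructions of that paper by Thales' theorem (Lemma~\ref{lm:thales}), in the spirit of the singularity-free rectangles of \cite{MT}. Our proof of infinite diameter is an elementary variant of Luo's limiting argument, which is used in \cite[Prop.~2.5]{Pan}.
\end{Remark}

\subsection{Standard facts}
Two saddle connections are called {\em disjoint} if their interiors are. A {\em triangulation} is a family of pairwise disjoint saddle connections that cuts $M$ into immersed triangles. We use two basic facts about flat surfaces.
\begin{itemize}
\item[(F1)] For every $R$, only finitely many saddle connections have length at most $R$ (see e.g.\ \cite{ILTC}).
\item[(F2)] Triangulations exist \cite[\S4]{MS}. More generally, every family of pairwise disjoint saddle connections is contained in a triangulation (cut along the family and apply \cite[Lemma~2.2]{Ta}).
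\end{itemize}
Theorem~\ref{thm:tess} needs only (F1) and the existence of one triangulation. Its proof is contained in Sections~\ref{sec:cover} and~\ref{sec:tess}.

\section{Immersed triangles and coverings}\label{sec:cover}

\begin{Lemma}\label{lm:embed}
Every immersed triangle is embedded.
\end{Lemma}
\begin{proof}
The map $\varphi:\T^*\to M\setminus\Sig$ is proper, so we only have to prove that it is injective. Suppose that $\varphi(x)=\varphi(y)$ with $x\neq y$ in $\T^*$. Then $d\varphi_y=\pm d\varphi_x$. The set $\T^*$ is convex, and a geodesic is determined by its initial velocity until it reaches $\Sig$. Hence, with the same sign,
\begin{equation}\label{eq:same}
\varphi(x+u)=\varphi(y\pm u)\qquad\text{whenever } x+u\in\T \text{ and } y\pm u\in\T.
\end{equation}
If the sign is $-$, then \eqref{eq:same} contradicts the local injectivity of $\varphi$ at the midpoint of $[x,y]$.

If the sign is $+$, write $y-x=(c_1,c_2,c_3)$ in barycentric coordinates with respect to the vertices $v_1,v_2,v_3$. The $c_i$ have sum zero. After exchanging $x$ and $y$ if necessary and renumbering, we have $c_1<0\leq c_2,c_3$. Also $c_1>-1$, because $x\neq v_1$. So $p=v_1+(y-x)=(1+c_1,c_2,c_3)$ lies in $\T^*$. But \eqref{eq:same} with $u=v_1-x$ gives $\varphi(p)=\varphi(v_1)\in\Sig$, a contradiction.
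\end{proof}

A {\em half-translation covering} $f:(M',\Sig')\to(M,\Sig)$ is a holomorphic branched covering, unbranched over $M\setminus\Sig$, with $\Sig'=f^{-1}(\Sig)$ and $q'=f^*q$.

\begin{Corollary}\label{cor:cover}
Two surfaces related by a half-translation covering have the same set $\Ic$.
\end{Corollary}
\begin{proof}
Composition with $f$ takes immersed triangles to immersed triangles. Conversely, an immersed triangle of $M$ lifts over the simply connected set $\T^*$. The lift is Lipschitz, so it extends to the vertices, and it sends them to $f^{-1}(\Sig)=\Sig'$. Both operations preserve slopes, and Lemma~\ref{lm:embed} applies.
\end{proof}

\section{The tessellation in the Klein disc}\label{sec:tess}

\subsection{The shape of $\Delta_\T$}
From now on we identify $\Hh$ with the open unit disc in the Klein model, by $z\mapsto w=(z-\imath)/(z+\imath)$ followed by $w\mapsto 2w/(1+|w|^2)$. Geodesics become chords. The slope $\cot\theta$ of the direction $e^{\imath\theta}$ becomes the point $e^{-2\imath\theta}$ of the unit circle. Polygons will include their ideal vertices, so $\Delta_\T$ is a closed Euclidean triangle inscribed in the circle.

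The group $\SL(2,\R)$ acts on surfaces by post-composition with the flat charts. It acts on slopes by M\"obius transformations, so $\Delta_{A\cdot\T}=A(\Delta_\T)$. By changing the surface we can therefore move any given point of $\Hh$ to the center of the disc.

\begin{Lemma}\label{lm:similar}
The Euclidean triangles $\Delta_\T$ and $\T$ are similar. In particular, the center of the disc lies in $\Delta_\T$ if and only if $\T$ has no obtuse angle, and on a side of $\Delta_\T$ if and only if $\T$ has a right angle.
\end{Lemma}
\begin{proof}
If $\T$ has angles $\alpha_1,\alpha_2,\alpha_3$, the directions of its sides cut $\R/\pi\Z$ into arcs of lengths $\alpha_1,\alpha_2,\alpha_3$. So the vertices of $\Delta_\T$ cut the unit circle into arcs of lengths $2\alpha_i$, and the inscribed angles are the $\alpha_i$. The rest follows because the center of the disc is the circumcenter of $\Delta_\T$.
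\end{proof}

\subsection{Existence of a non-obtuse triangle}

\begin{Lemma}\label{lm:nonobtuse}
Every $(M,\Sig)$ has an embedded triangle with no obtuse angle. Consequently, the elements of $\Ic$ cover $\Hh$.
\end{Lemma}
\begin{proof}
By (F1) and (F2) there is a triangulation of least total length. Let $e$ be one of its longest edges. The faces on the two sides of $e$ are embedded by Lemma~\ref{lm:embed}, hence distinct. Suppose that both are obtuse. Their obtuse angles are then opposite to $e$. Unfolded along $e$, the two faces form a strictly convex quadrilateral, whose two vertices off $e$ lie in the open disc with diameter $e$. The other diagonal is therefore shorter than $e$. Replacing $e$ by it gives a shorter triangulation, a contradiction.

By Lemma~\ref{lm:similar}, the center of the disc is covered for every surface. Hence every point of $\Hh$ is covered.
\end{proof}

\subsection{Finiteness of the set of large ideal triangles}

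\begin{Lemma}\label{lm:finite}
For every $\varepsilon>0$, only finitely many elements of $\Ic$ have Euclidean diameter at least $\varepsilon$. Consequently, a compact set $K\subset\Hh$ meets only finitely many elements of $\Ic$ and of $\Lc$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lm:similar}, the longest side of $\Delta_\T$ has length $2\sin\alpha$, where $\alpha$ is the angle between two sides $a,b$ of $\T$. As $\T$ is embedded,
$$
\diam(\Delta_\T)=2\sin\alpha=\frac{4\,\Aa(\T)}{|a||b|}\leq\frac{4\,\Aa(M)}{|a||b|}.
$$
By (F1), only finitely many pairs of saddle connections satisfy $|a||b|\leq4\,\Aa(M)/\varepsilon$. Each pair gives at most two ideal triangles, since the period of the third side is the sum or the difference of those of $a$ and $b$. For the last assertion, take $\varepsilon$ to be the Euclidean distance from $K$ to the unit circle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tess}}
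\begin{proof}
Let $z\in\Hh$ lie on no element of $\Lc$. For $\gamma\in\Lc$, let $H_\gamma$ be the closed Euclidean half plane that contains $z$ and is bounded by the line of $\gamma$. Set $P_z=\bigcap_{\gamma\in\Lc}H_\gamma$. By Lemma~\ref{lm:nonobtuse}, $z$ lies in some $\Delta\in\Ic$. This triangle is the intersection of three of the $H_\gamma$, so $P_z\subset\Delta$, and $P_z$ has hyperbolic area at most $\pi$.

For each vertex of $\Delta$ that is not in $P_z$, choose one $H_\gamma$ that omits it. Let $Q$ be the intersection of $\Delta$ with these half planes, of which there are at most three. A vertex $v$ of the polygon $Q$ lies in $P_z$ or in the open disc. If $v\in P_z$, no $H_\gamma$ omits $v$. If $v$ is in the open disc, only finitely many $H_\gamma$ omit $v$, by Lemma~\ref{lm:finite} applied to $K=[z,v]$. Thus all but finitely many $H_\gamma$ contain all the vertices of $Q$, and hence contain $Q$. It follows that $P_z$ is the intersection of finitely many $H_\gamma$, so it is a finite-sided convex polygon.

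It remains to check that these polygons form the stated tessellation. The interior of $P_z$ contains $z$ and misses the elements of $\Lc$, while its boundary lies on them. So $P_z$ is the closure of the component of $z$. By Lemma~\ref{lm:finite}, a small disc around any $w\in\Hh$ meets only the finitely many elements of $\Lc$ that pass through $w$. Then $w\in P_z$ for any $z$ in this disc and off these chords, so the polygons cover $\Hh$. Finally, let $P_z\neq P_{z'}$, and let $E$ be the intersection of the lines of all $\gamma\in\Lc$ that separate $z$ from $z'$. By definition,
$$
P_z\cap P_{z'}=P_z\cap E=P_{z'}\cap E.
$$
Each polygon lies on one side of each of these lines. So this set is empty, or a vertex of both polygons, or a side of both.

Invariance under coverings is given by Corollary~\ref{cor:cover}.
\end{proof}

\section{Geometry of the graph $\GG$}\label{sec:graph}
We now turn to Theorem~\ref{thm:graph}. Let $\dist$ be the path metric of $\GG$. By Euler's formula, every triangulation has $N=4g-4+2\#\Sig$ faces, where $g$ is the genus of $M$. Set $D=2N+1$.

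\subsection{Intersecting ideal triangles}

\begin{Lemma}\label{lm:thales}
Let $s$ be a shortest saddle connection, and let $a,b$ be disjoint perpendicular saddle connections. Then $s$ is disjoint from $a$ or from $b$.
\end{Lemma}
\begin{proof}
Rotate $M$ so that $s$ is horizontal. A straight segment that starts at an endpoint of $s$ and is shorter than $s$ does not return to $\Sig$. Polar coordinates at this endpoint therefore give a local isometry $\psi$ from the half disc $B=\{|w|<|s|,\ \mathrm{Re}\,w>0\}$ to $M\setminus\Sig$, which maps the interval $(0,|s|)$ onto the interior of $s$.

Suppose that $a$ contains $\psi(x)$ and $b$ contains $\psi(y)$, with $x,y\in(0,|s|)$. The line through $x$ parallel to $a$ and the line through $y$ parallel to $b$ meet at a point $w$ of the circle with diameter $[x,y]$ (with $w=x$ if $x=y$). This circle lies in $B$. Since $\psi(B)$ misses $\Sig$, the segments $\psi([x,w])$ and $\psi([y,w])$ lie in the interiors of $a$ and $b$ respectively. Both contain $\psi(w)$, a contradiction.
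\end{proof}

\begin{Lemma}\label{lm:meet}
If $\Delta_\T$ and $\Delta_{\T'}$ intersect in the closed disc, then $\dist(\Delta_\T,\Delta_{\T'})\leq D$.
\end{Lemma}
\begin{proof}
If they share a vertex, their distance is at most $1$. Otherwise a side of one crosses a side of the other, and we move the crossing point to the center of the disc. By Lemma~\ref{lm:similar}, $\T$ and $\T'$ are now right triangles. Let $s$ be a shortest saddle connection and $k$ its slope. By Lemma~\ref{lm:thales} and (F2), some triangulation contains both $s$ and a side of $\T$. These two edges are joined by a chain of at most $N$ successively adjacent faces, so $\dist(k,\Delta_\T)\leq N+\frac12$. The same bound holds for $\T'$.
\end{proof}

\subsection{Connectedness and hyperbolicity}

\begin{Proposition}\label{prop:bottle}
The graph $\GG$ is connected. Every geodesic segment of $\GG$ lies in the $4D$-neighborhood of every path with the same endpoints.
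\end{Proposition}
\begin{proof}
Let $\Delta,\Delta'\in\Ic$, and pick interior points $z\in\Delta$ and $z'\in\Delta'$. By Lemmas~\ref{lm:nonobtuse} and~\ref{lm:finite}, the elements of $\Ic$ that meet $[z,z']$ form a finite closed covering of this segment. Among them there is therefore a chain $\Delta=\Delta_0,\dots,\Delta_n=\Delta'$, with $n\geq1$, whose consecutive members intersect. Lemma~\ref{lm:meet} gives $\dist(\Delta_j,\Delta_{j+1})\leq D$. As every point of $\GG$ is within $\frac12$ of $\Ic$, the graph is connected.

We claim that every edge path from $\Delta$ to $\Delta'$ passes within $D$ of each $\Delta_j$. The union $U$ of the closed triangles visited by the path is connected and contains $z$ and $z'$. The complement of $\Delta_j$ in the closed disc has three components, all convex. If $U$ missed $\Delta_j$, one component would contain $U$, and hence $[z,z']$. But $[z,z']$ meets $\Delta_j$. So $U$ meets $\Delta_j$, and the claim follows from Lemma~\ref{lm:meet}.

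Now let $\sigma$ be a geodesic and $\tau$ a path, both from $x$ to $y$. Choose $\Delta,\Delta'$ within $\frac12$ of $x,y$. By the claim, $\sigma$ and $\tau$ both pass within $D+\frac12$ of each $\Delta_j$. Choose $p_j\in\sigma$ within $D+\frac12$ of $\Delta_j$, with $p_0=x$ and $p_n=y$. Then $\dist(p_j,p_{j+1})\leq3D+1$ and $\dist(p_j,\tau)\leq2D+1$. Every point of $\sigma$ lies between $p_j$ and $p_{j+1}$ for some $j$, so its distance to $\tau$ is at most $\frac12(3D+1)+2D+1\leq4D$.
\end{proof}

\subsection{Unboundedness}

\begin{Proposition}\label{prop:diam}
The diameter of $\GG$ is infinite.
\end{Proposition}
\begin{proof}
Fix $k_0\in\Cc$, and let $B_n=\{k\in\Cc:\dist(k_0,k)\leq n\}$. We show by induction that $B_n$ is closed in the unit circle, starting from $B_0=\{k_0\}$. Let $k_1,k_2,\dots$ be distinct points of $B_{n+1}$ converging to a point $k$. Each $k_j$ is a vertex of some $\Delta_j\in\Ic$ that has a vertex in $B_n$. A given triangle occurs at most three times among the $\Delta_j$, so $\diam(\Delta_j)\to0$ by Lemma~\ref{lm:finite}. Since $B_n$ is closed, $k\in B_n\subset B_{n+1}$.

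The set $\Cc$ is countable by (F1). It is dense in the circle, because its convex hull contains the open disc by Lemma~\ref{lm:nonobtuse}. So $\Cc$ is not closed, and it is not equal to any $B_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}
\begin{proof}
By Propositions~\ref{prop:bottle} and~\ref{prop:diam}, $\GG$ is connected and unbounded, and each side of a geodesic triangle lies within $4D$ of the union of the other two. Thus $\GG$ is Gromov hyperbolic.

The next two observations are as in \cite{Ng}. An element of $\G$ that fixes an edge preserves an ideal triangle, one of its vertices, and the cyclic order of the circle. It therefore fixes three points of the circle, and is trivial. By Lemma~\ref{lm:nonobtuse}, the union of a set of representatives of $\Ic/\G$ projects onto $\Hh/\G$. This gives the area bound, and shows that $\G$ is a lattice if $\Ic/\G$ is finite.

Conversely, suppose that $\G$ is a lattice. By the structure of finite-area hyperbolic surfaces (see \cite[Ch.~4]{Ka}), there is a compact set $K\subset\Hh$ such that $\Hh\setminus\G K$ is a union of pairwise disjoint open horoballs. The interior of an ideal triangle is connected and lies in no horoball, so it meets $\G K$. Hence every $\G$-orbit in $\Ic$ has a member that meets $K$, and $\Ic/\G$ is finite by Lemma~\ref{lm:finite}.

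Finally, $\GG$ is the union of the tripods centered at the elements of $\Ic$. So $\GG/\G$ is finite exactly when $\Ic/\G$ is.
\end{proof}

\end{document}
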